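\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\k}{\Bbbk}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\surj}{\twoheadrightarrow}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\specm}{Spec}

\begin{document}

\title[Resonance and completed Alexander invariants]{Resonance,
determinants, and completed Alexander invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Papadima and Suciu identified the jump loci of the first page of the
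equivariant spectral sequence of an abelian cover with linear sections
of the resonance varieties, and deduced that the completed homology of
the cover is finite-dimensional when these sections are trivial. We
give a short, self-contained proof of their theorem. Each non-resonant
class produces a square matrix whose determinant annihilates the
homology of the cover and has initial form equal to $1$ at that class.
Finiteness then follows from the Nullstellensatz. The argument works
in any characteristic, and in one homological degree at a time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sect:intro}

\subsection{Overview}
An infinite abelian cover of a finite complex may have infinite Betti
numbers. For free abelian covers, Dwyer and Fried \cite{DF} showed how
to detect this from the supports of the Alexander invariants. If the
homology is first completed at the augmentation ideal, there is a
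finiteness test that involves only cup products in the base. It was
found by Dimca and Papadima \cite[Theorem~C]{DP} for the first homology
of the universal abelian cover, over $\C$. Papadima and Suciu
\cite[Theorem~1.1]{PS-mrl} extended it to all degrees, all abelian
covers, and all algebraically closed fields. The purpose of this note
is to give a simpler proof of the latter theorem.

\subsection{The first page and its jump loci}
Throughout, $\k$ is an algebraically closed field, $X$ is a connected
CW-complex, and $\nu\colon \pi_1(X)\surj G$ is an epimorphism onto a
finitely generated abelian group, with associated cover $X^\nu\to X$.
We write $\bar G$ for $G$ modulo torsion, and
$\bar\nu\colon\pi_1(X)\surj \bar G$ for the induced epimorphism. The map
$\bar\nu^*\colon H^1(\bar G,\k)\to H^1(X,\k)$ is injective.

Filtering the cellular chain complex of $X^\nu$ by the powers of the
augmentation ideal $J\subset \k G$ gives the equivariant spectral
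sequence of \cite{PS-tams}. We need only its first page,
\[
E=(S\otimes_\k H_*(X,\k),\,d^1),\qquad S=\gr_J(\k G),
\]
whose definition is recalled in \S\ref{subsec:page}. This page involves
only the quotients $J^n/J^{n+2}$, so it is unchanged if $\k G$ is
replaced by its completion, as is done in \cite{PS-mrl}.

The maximal spectrum $\specm(S)$ is the set of $\k$-algebra maps
$w\colon S\to\k$. It is identified with $H^1(\bar G,\k)$ in
Lemma~\ref{lem:points}. Specializing $E$ at $w$ gives a complex of
vector spaces $E(w)$, and the \emph{homology jump loci} of $E$ are
\[
\VV^i_d(E)=\{w\in\specm(S)\mid \dim_\k H_i(E(w))\ge d\}.
\]

\subsection{Resonance and finiteness}
The \emph{resonance varieties} of $X$ are
\[
\RR^i_d(X,\k)=\{a\in H^1(X,\k)\mid a^2=0,\
\dim_\k H^i(H^*(X,\k),\,a\cup{-})\ge d\}.
\]
With this notation, the result reads as follows. Its two parts are
proved in Theorems~\ref{thm:jump} and~\ref{thm:finite}.

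\begin{theorem}
\label{thm:main}
Let $X$, $\nu$, and $\k$ be as above, and let $i\ge 0$.
\begin{enumerate}
\item\label{m1}
For all $d>0$, we have
$\bar\nu^*(\VV^i_d(E))=\im(\bar\nu^*)\cap\RR^i_d(X,\k)$.
\item\label{m2}
If $X$ has finitely many $i$-cells and
$\im(\bar\nu^*)\cap\RR^i_1(X,\k)\subseteq\{0\}$, then the $J$-adic
completion of $H_i(X^\nu,\k)$ is finite-dimensional over $\k$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~1.1]{PS-mrl}. There, part~\eqref{m1} is
stated for $X$ of finite type, and part~\eqref{m2} for $X$ with finite
$k$-skeleton, with both hypothesis and conclusion ranging over all
$i\le k$.

\subsection{The method, and earlier work}
The substance of the theorem is part~\eqref{m2}. The proof in
\cite{PS-mrl} first replaces $X$ by a finite complex with the same
resonance and Alexander invariants up to degree $k$. It then compares
the jump loci of $E$ with the supports of $H_*(E)$, by induction on the
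degree and a K\"unneth spectral sequence. Finally, it invokes the
theorem from \cite{PS-tams} that the equivariant spectral sequence
converges to the completed homology, with separated filtration.

We replace these three steps by one determinant. If $E(w)$ is exact in
degree $i$, choose a contracting homotopy there, extend it to a map $h$
on the chains of $X^\nu$, and set
\[
f=\det(\partial h+h\partial)\in\k G.
\]
Then $f$ annihilates $H_i(X^\nu,\k)$, by Cayley--Hamilton, and the
initial form of $f$ is $1$ at $w$. Since $f$ kills the homology module
itself, we never have to compare filtrations on that module, or to
interchange homology and completion. In particular, no localization,
Nakayama lemma, or Artin--Rees lemma is needed.

The closest antecedent of this argument is Libgober's theorem
\cite{Li} that the tangent cone at $1$ to a complex characteristic
variety lies in the corresponding resonance variety. The principle that
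resonance controls lowest-order terms comes from there; see \cite{Su}
for a recent version for differential graded algebras in characteristic
zero. Block decompositions of the equivariant boundary map are used in
\cite{PS-tams} to bound twisted Betti numbers, and producing
annihilators by Cayley--Hamilton is a classical device
\cite[\S4.1]{Ei}.

Over $\C$, Dimca, Papadima, and Suciu \cite{DPS} gave a necessary and
sufficient condition for finiteness, for spaces with a finite algebraic
model. Their proof compares supports with characteristic varieties
\cite{PS-plms}, and then describes the germs of those varieties by means
of the model. Using Libgober's theorem for the second step gives another
route to the original form of part~\eqref{m2} over $\C$. The proof below
requires neither step.

For part~\eqref{m1} we follow \cite{PS-mrl} in transposing $d^1$. We
include brief proofs of the two facts needed for this: the description
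of $\specm(S)$ from \cite{PS-mrl}, and the formula for $d^1$ from
\cite{PS-tams}.

\section{Annihilating the homology of a chain complex}
\label{sect:ann}

This section is pure linear algebra. Let $R$ be a commutative
$\k$-algebra with an ideal $J$ such that $R/J=\k$, and let
$S=\bigoplus_{n\ge0}S_n$, where $S_n=J^n/J^{n+1}$. Tensor products are
taken over $\k$.

\subsection{The first page}
\label{subsec:page}
Let $(C,\partial)$ be a chain complex of free $R$-modules, and let
$(\bar C,\bar\partial)$ be its reduction modulo $J$. After choosing
bases, we may write $C_j=R\otimes\bar C_j$, with
$\partial\equiv\id\otimes\bar\partial$ modulo $J$.

The first page of the $J$-adic filtration of $C$ is the complex
$E=S\otimes H_*(\bar C)$, with the following $S$-linear differential.
If $z\in\bar C_j$ is a cycle, then $\partial(1\otimes z)$ lies in
$J\otimes \bar C_{j-1}$. Its image in $S_1\otimes\bar C_{j-1}$ is a
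cycle, and
\begin{equation}
\label{eq:d1}
d^1(1\otimes[z])=[\,\partial(1\otimes z)\bmod J^2\,]
\in S_1\otimes H_{j-1}(\bar C).
\end{equation}
Up to isomorphism, $E$ depends only on the chain homotopy type of $C$
over $R$, since a homotopy equivalence respects the filtration and
induces an isomorphism on $H_*(\bar C)$. Applying a $\k$-algebra map
$w\colon S\to \k$ to the coefficients gives the complex
$E(w)=(H_*(\bar C),d^1(w))$.

\subsection{A determinant}
If a complex of vector spaces $(V,d)$ is exact at $V_i$, then it has a
\emph{contraction in degree $i$}, that is, a pair of linear maps
$h\colon V_{i-1}\to V_i$ and $h\colon V_i\to V_{i+1}$ with $dh+hd=\id$
on $V_i$. Indeed, write $V_i=\ker d\oplus L$. Take $h$ to be a section
of $d$ on $\ker d$, zero on $L$, and a left inverse of $d|_L$ on
$V_{i-1}$.

\begin{prop}
\label{prop:det}
Suppose $C_i$ has finite rank, and set $b=\dim_\k H_i(\bar C)$. If
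$H_i(E(w))=0$, then there is an element $f\in J^b$ which annihilates
$H_i(C)$, and whose class $[f]\in S_b$ satisfies $w([f])=1$.
\end{prop}

\begin{proof}
Being a complex of vector spaces, $\bar C$ is a direct sum of
subcomplexes $H\oplus A$, where $H\cong H_*(\bar C)$ has zero
differential and $A$ is exact. With respect to this splitting, write
\[
\partial=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}.
\]
The entries of $\alpha$, $\beta$, $\gamma$ lie in $J$, and $\delta$
reduces modulo $J$ to $\bar\partial|_A$. By \eqref{eq:d1}, the block
$\alpha$ reduces modulo $J^2$ to $d^1$.

Choose contractions in degree $i$, say $h'$ for $E(w)=(H,d^1(w))$ and
$h''$ for $(A,\bar\partial)$. Extend $h=h'\oplus h''$ linearly over $R$,
and consider the endomorphism
\[
\Delta=\partial h+h\partial=
\begin{pmatrix}
\alpha h'+h'\alpha & \beta h''+h'\beta\\
\gamma h'+h''\gamma & \delta h''+h''\delta
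\end{pmatrix}
\]
of $C_i$. Put $f=\det\Delta$.

The map $\Delta$ sends cycles to boundaries, and hence so do its
positive powers. By Cayley--Hamilton, $f\cdot\id$ is an $R$-linear
combination of these powers. Thus $f$ annihilates $H_i(C)$.

The first $b$ rows of $\Delta$ have entries in $J$, and each term of the
determinant has one factor from each row. Hence $f\in J^b$. For the same
reason, $w([f])$ is the determinant of the scalar matrix obtained by
replacing each entry $x$ of the first $b$ rows by $w(x\bmod J^2)$, and
each remaining entry by its residue modulo $J$. That matrix is
\[
\begin{pmatrix}
d^1(w)h'+h'd^1(w) & *\\
0 & \bar\partial h''+h''\bar\partial
\end{pmatrix}
=
\begin{pmatrix}\id&*\\0&\id\end{pmatrix},
\]
and so $w([f])=1$.
\end{proof}

Note that $C_{i-1}$ and $C_{i+1}$ may have infinite rank. This is why no
reduction to finite complexes will be required.

\section{The first page of an abelian cover}
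\label{sect:cover}

From now on, $R=\k G$, the ideal $J$ is the augmentation ideal, and $E$
is the first page for the cellular chain complex of $X^\nu$. In this
section we prove Theorem~\ref{thm:main}\eqref{m1}.

\subsection{The points of the associated graded ring}
For $g\in G$, let $x_g\in S_1$ be the class of $g-1$. These classes
generate the algebra $S$ and satisfy $x_{gg'}=x_g+x_{g'}$. In
particular, finitely many of them generate $S$.

\begin{lemma}
\label{lem:points}
Sending $w$ to the homomorphism $g\mapsto w(x_g)$ defines a bijection
from $\specm(S)$ to $\Hom(\bar G,\k)=H^1(\bar G,\k)$.
\end{lemma}

\begin{proof}
Suppose $g^m=1$ with $m\ge 1$, and factor $t^m-1=(t-1)^eu(t)$ in $\k[t]$,
with $u(1)\ne0$. Then $u(1)(g-1)^e\in J^{e+1}$, so $x_g^e=0$ and
$w(x_g)=0$. Thus the map is well defined. It is injective because the
$x_g$ generate $S$. It is surjective because the projection
$G\to\bar G\cong\Z^r$ induces an algebra map
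$S\to\gr(\k\Z^r)=\k[x_1,\dots,x_r]$, which may be followed by evaluation
at any point of $\k^r$.
\end{proof}

\subsection{Jump loci and cup products}
On singular chains, the differential $d^1$ can be read off from a single
face of each simplex.

\begin{theorem}
\label{thm:jump}
Let $w\in H^1(\bar G,\k)$ and $a=\bar\nu^*(w)$. Then $a^2=0$, and the
dual of $E(w)$ is isomorphic to $(H^*(X,\k),\,a\cup{-})$. Consequently,
$w\in\VV^i_d(E)$ if and only if $a\in\RR^i_d(X,\k)$.
\end{theorem}

\begin{proof}
The cellular and singular chain complexes of $X^\nu$ are chain homotopy
equivalent over $\k G$, so we may compute $E$ from the latter.

Mark one point in each fiber of $X^\nu\to X$, and let $1\otimes\sigma$
denote the lift of a singular simplex $\sigma$ whose initial vertex is
marked. These lifts form a $\k G$-basis. The lift of a path $\tau$ ends
at the translate of a marked point by some $g(\tau)\in G$. The function
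$g$ is a $G$-valued $1$-cocycle which agrees with $\nu$ on based loops,
so $\tau\mapsto w(x_{g(\tau)})$ is a cocycle representing $a$.

Let $\sigma$ be a $j$-simplex, $j\ge 1$, with first edge $\sigma_{01}$.
Every codimension-one face of $\sigma$ except $\sigma_{1\cdots j}$ has
the same initial vertex as $\sigma$. Therefore
\[
\partial(1\otimes\sigma)=1\otimes\bar\partial\sigma+
(g(\sigma_{01})-1)\otimes\sigma_{1\cdots j}.
\]
For a $j$-cycle $z=\sum c_\sigma\sigma$ and a $(j-1)$-cocycle $u$ on $X$,
formula \eqref{eq:d1} now gives
\[
\langle [u],\,d^1(w)[z]\rangle
=\sum c_\sigma\, w(x_{g(\sigma_{01})})\,u(\sigma_{1\cdots j})
=\langle a\cup[u],\,[z]\rangle ,
\]
by the definition of the cup product. Thus the transpose of $d^1(w)$ is
multiplication by $a$. This transpose squares to zero, and applying its
square to $1\in H^0(X,\k)$ gives $a^2=0$. The last assertion holds
because dualizing vector spaces is exact.
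\end{proof}

\section{Finiteness of the completed homology}
\label{sect:finite}

It remains to let $w$ vary in Proposition~\ref{prop:det}. This yields
Theorem~\ref{thm:main}\eqref{m2}, in the following form.

\begin{theorem}
\label{thm:finite}
Suppose $X$ has finitely many $i$-cells and
$\im(\bar\nu^*)\cap\RR^i_1(X,\k)\subseteq\{0\}$. Let $M=H_i(X^\nu,\k)$.
Then the $J$-adic completion $\widehat M$ equals $M/J^NM$ for some $N$,
and is finite-dimensional.
\end{theorem}

\begin{proof}
Set $b=\dim_\k H_i(X,\k)$, and let $w\in\specm(S)$ be non-zero. Since
$\bar\nu^*$ is injective, Theorem~\ref{thm:jump} gives $H_i(E(w))=0$.
Applied to the cellular chain complex of $X^\nu$,
Proposition~\ref{prop:det} provides $f_w\in J^b$ with $f_wM=0$ and
$w([f_w])=1$.

Let $\fa\subseteq S$ be the ideal generated by all the classes $[f_w]$.
It annihilates $\gr_J(M)$, and it has no zero in $\specm(S)$ except
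possibly $0$. By the Nullstellensatz, each $x_g$ has a power in $\fa$.
Since finitely many $x_g$ generate $S$, we get $S_N\subseteq\fa$ for
some $N$. Hence
\[
J^NM/J^{N+1}M=S_N\cdot(M/JM)=0.
\]
Thus $J^nM=J^NM$ for all $n\ge N$, and $\widehat M=M/J^NM$.

Finally, $M$ is a subquotient of a free module of finite rank over the
Noetherian ring $\k G$. So $M/J^NM$ is a finitely generated module over
the finite-dimensional algebra $\k G/J^N$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete. We close with a
by-product and an illustration.

\begin{remark}
If $G=\Z^r$ and $r,b\ge1$, one may take $N=r(b-1)+1$. Indeed, $S$ is then
a polynomial ring in $r$ variables, and $\fa$ is generated by forms of
degree $b$ whose only common zero is the origin. Hence $r$ general linear
combinations of these forms are a regular sequence. The quotient by them
has Hilbert series $(1+t+\dots+t^{b-1})^r$, which has degree $r(b-1)$.
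For the first Alexander invariant over $\C$, a much better bound is
obtained by deeper methods in \cite{AFPRW}.
\end{remark}

\begin{example}
Let $X$ be the presentation complex of
$\langle s,t\mid s^2ts^{-2}t^{-1}\rangle$, let $\nu$ be the
abelianization, and let $\k=\C$. This example, from
\cite[Example~6.4]{PS-plms}, is used in \cite{PS-mrl} to show that
completion cannot be omitted. With cells $e_0$, $e_s$, $e_t$, $e$, the
boundary maps are
\begin{gather*}
\partial e_s=(s-1)e_0,\qquad \partial e_t=(t-1)e_0,\\
\partial e=(s+1)\big((1-t)e_s+(s-1)e_t\big).
\end{gather*}
For $i=1$ and $w=(1,0)$, take $he_0=e_s$, $he_s=0$, and $he_t=e/2$. Then
$f=(s-1)^2(s+1)/2$, with initial form $x_s^2$. The module
$M\cong\C G/(s+1)$ is infinite-dimensional. It is killed by the factor
$(s+1)/2$ of $f$, which has initial form $1$, and accordingly
$\widehat M=0$.
\end{example}

\begin{thebibliography}{99}

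\bibitem{AFPRW}
M.~Aprodu, G.~Farkas, S.~Papadima, C.~Raicu, J.~Weyman,
\emph{Topological invariants of groups and Koszul modules},
Duke Math. J. \textbf{171} (2022); arXiv:1806.01702.

\bibitem{DP}
A.~Dimca, S.~Papadima,
\emph{Arithmetic group symmetry and finiteness properties of Torelli
groups}, Ann. of Math. \textbf{177} (2013), 395--423; arXiv:1002.0673.

\bibitem{DPS}
A.~Dimca, S.~Papadima, A.~Suciu,
\emph{Algebraic models, Alexander-type invariants, and Green--Lazarsfeld
sets}, Bull. Math. Soc. Sci. Math. Roumanie \textbf{58} (2015);
arXiv:1407.8027.

\bibitem{DF}
W.~G.~Dwyer, D.~Fried,
\emph{Homology of free abelian covers.~I},
Bull. London Math. Soc. \textbf{19} (1987), 350--352.

\bibitem{Ei}
D.~Eisenbud,
\emph{Commutative algebra with a view toward algebraic geometry},
Grad. Texts in Math., vol.~150, Springer, New York, 1995.

\bibitem{Li}
A.~Libgober,
\emph{First order deformations for rank one local systems with a
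non-vanishing cohomology}, Topology Appl. \textbf{118} (2002), 159--168.

\bibitem{PS-tams}
S.~Papadima, A.~I.~Suciu,
\emph{The spectral sequence of an equivariant chain complex and homology
with local coefficients}, Trans. Amer. Math. Soc. \textbf{362} (2010),
2685--2721; arXiv:0708.4262.

\bibitem{PS-plms}
S.~Papadima, A.~I.~Suciu,
\emph{Bieri--Neumann--Strebel--Renz invariants and homology jumping
loci}, Proc. London Math. Soc. \textbf{100} (2010), 795--834;
arXiv:0812.2660.

\bibitem{PS-mrl}
S.~Papadima, A.~I.~Suciu,
\emph{Jump loci in the equivariant spectral sequence},
Math. Res. Lett. \textbf{21} (2014), 863--883; arXiv:1302.4075.

\bibitem{Su}
A.~I.~Suciu,
\emph{Koszul modules, holonomy Lie algebras, and resonance of groups and
CDGAs}, preprint (2026), arXiv:2604.24986.

\end{thebibliography}

\end{document}
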